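\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{Complete asymptotics of the Floquet exponents of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For a complex potential in $H^s$, $s>-1$, on the circle we expand the Floquet exponents $\kappa_n$ at the Dirichlet eigenvalues in a convergent series of explicit terms. The $k$'th term has size $n^{-k(s+1)}$, and the error estimate after any number of terms is optimal. The expansion also holds in Gevrey and analytic classes. The same method confirms asymptotics of the gap midpoints expected by Kappeler, Schaad and Topalov.
\end{abstract}

\section{Introduction}
We consider the operator $L(q)=-d_x^2+q$, where $q$ is a complex valued function or distribution on $\mathbb{T}=\mathbb{R}/\mathbb{Z}$ with mean zero. Put $e_m=e^{2\pi imx}$, $\langle m\rangle=1+|m|$, $\langle f,g\rangle=\int_0^1f\bar g\,dx$, $\hat f_m=\langle f,e_m\rangle$ and $[f]=\hat f_0$. A \emph{weight} is a sequence with $w_m=w_{-m}\geq w_0=1$ and $w_{m+l}\leq w_mw_l$. Let $H^{s,w}_\C$ be the space of distributions on $\mathbb{T}$ with
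\[\|f\|_{s,w}^2=\sum_{m}\langle m\rangle^{2s}w_m^2|\hat f_m|^2<\infty,\]
and let $H^{s,w}_{0,\C}$ be the subspace where $[f]=0$. We omit $w$ if $w\equiv1$, and we omit $\C$ for the subspaces of real elements.

For $q\in H^{-1}_{0,\C}$, solutions of $L(q)y=\lambda y$ are understood in $H^1_{loc}$. Let $(\mu_n)_{n\geq1}$ be the Dirichlet eigenvalues on $[0,1]$, in lexicographic order. One has $\sqrt{\mu_n}-n\pi\to0$, see \cite{HM}. If $s>-1$, then by the main theorem of \cite{SS1} there is $a=a(s)>0$ such that
\begin{equation}\label{loc}
|\sqrt{\mu_n}-n\pi|\leq Cn^{-a}\qquad(n\geq1)
\end{equation}
uniformly on bounded subsets of $H^s_{0,\C}$. The $n$'th eigenfunction, continued to $\mathbb{R}$ as a solution, satisfies
\[y(x+1)=(-1)^ne^{\kappa_n}y(x),\qquad -\pi<\operatorname{Im}\kappa_n\leq\pi .\]
This defines the Floquet exponent $\kappa_n$. For $q\in L^2$ it equals $\log((-1)^ny'(1)/y'(0))$, the quantity which complements $\mu_n$ in inverse spectral theory \cite{FM}, \cite{PT}.

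As usual, $\ell^2_n$ stands for the $n$'th term of a square summable sequence. Our asymptotic formulas are meant for $n\geq n_0$, and uniformity refers to both $n_0$ and the $\ell^2$-norm. Kappeler, Schaad and Topalov \cite[Theorem 1.1]{KST} proved for integers $N\geq0$ that
\begin{equation}\label{kst}
\kappa_n=\frac1{2\pi n}\Big(\langle q,\sin2\pi nx\rangle+\frac1{n^{N+1}}\ell^2_n\Big)
\end{equation}
uniformly on bounded subsets of $W\cap H^N_{0,\C}$, where $W$ is a complex neighbourhood of $H^0_0$. We replace \eqref{kst} by a convergent expansion, valid for all real $s>-1$ and all complex potentials, in which every further term gains a factor $n^{-s-1}$.

To describe the terms, write
\[s=N+\sigma,\qquad N\in\mathbb{Z}_{\geq-1},\qquad-\tfrac12<\sigma\leq\tfrac12 .\]
If $N\geq0$, let $h_1=q$, $h_{k+1}=-h_k'-\sum_{j=1}^{k-1}h_jh_{k-j}$, and
\[\alpha(x,\nu)=i\nu+\sum_{k=1}^N\frac{h_k(x)}{(2i\nu)^k},\qquad\lambda(\nu)=\nu^2,\qquad Q(x)=\int_0^xq .\]
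If $N=-1$, choose $p\in H^{s+1,w}_\C$ with $q=p'+p^2-[p^2]$ and let
\[\alpha(x,\nu)=i\nu+p(x),\qquad\lambda(\nu)=\nu^2-[p^2].\]
By Lemma \ref{miura} there is such a $p$ whose norm is bounded in terms of $\|q\|_{s,w}$. In both cases we write $F_\pm=F(x,\pm\nu)$ and define, for large $|\nu|$,
\[\delta=\alpha_+-\alpha_-,\qquad r=\frac{q-\lambda-\alpha'-\alpha^2}{\delta},\qquad
\theta=\frac1{2i}\int_0^x(\delta+r_+-r_-),\qquad\rho=re^{2i\theta}.\]
The function $\zeta(\nu)=\theta(1,\nu)=\nu+O(\nu^{-3})$ is invertible near $\infty$. Put $\nu_n=\zeta^{-1}(n\pi)$ and
\[I_k(\nu)=\int_{0<x_k<\dots<x_1<1}\rho(x_1,\nu)\rho(x_2,-\nu)\cdots\rho(x_k,(-1)^{k-1}\nu)\,dx .\]
(For $\sigma<0$ the integrations are carried out successively, as primitives in $H^{1+\sigma}[0,1]$.) Since $\zeta'(\nu_n)\neq0$, the two equations
\begin{equation}\label{impl}
e^{\kappa\pm i(\zeta(\nu)-n\pi)}=1+\sum_{k\geq1}t^kI_k(\pm\nu)
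\end{equation}
have a unique solution in formal power series $\kappa=\sum_{k\geq1}\kappa_{n,k}t^k$, $\nu=\nu_n+O(t)$. Comparing coefficients expresses $\kappa_{n,k}$ as a universal polynomial in $1/\zeta'(\nu_n)$ and in the values and derivatives of $\zeta,I_1,\dots,I_k$ at $\pm\nu_n$. With
\[S(\nu)=\frac{I_1(\nu)+I_1(-\nu)}2,\qquad T(\nu)=\frac{I_1(\nu)-I_1(-\nu)}{2i}\]
the first two coefficients are
\begin{equation}\label{first}
\kappa_{n,1}=S(\nu_n),\qquad\kappa_{n,2}=T(\nu_n)\Big(T(\nu_n)+\frac{S'(\nu_n)}{\zeta'(\nu_n)}\Big).
\end{equation}

\begin{thm}\label{main}
Let $s>-1$ and $B>0$. There are $n_0$ and $C$, depending only on $s$ and $B$, with the following property. Let $w$ be a weight and let $q\in H^{s,w}_{0,\C}$ satisfy $\|q\|_{s,w}\leq B$ (and $\|p\|_{s+1,w}\leq B$ if $N=-1$). Then for $n\geq n_0$
\[\kappa_n=\sum_{k\geq1}\kappa_{n,k},\qquad|\kappa_{n,k}|\leq\frac{d_n}{w_n}\Big(\frac{C}{n^{s+1}}\Big)^k,\]
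where $\sum d_n^2\leq1$. In particular, for every $K\geq0$,
\begin{equation}\label{rem}
\kappa_n=\kappa_{n,1}+\dots+\kappa_{n,K}+\frac1{w_nn^{(K+1)(s+1)}}\ell^2_n
\end{equation}
uniformly on bounded subsets of $H^{s,w}_{0,\C}$.
\end{thm}

\begin{rem}
On $H^N_{0,\C}$ the error in \eqref{kst} is $n^{-N-2}\ell^2_n$. The single oscillatory integral $S(\nu_n)$ has the error $n^{-2N-2}\ell^2_n$, and the two terms \eqref{first} together have the error $n^{-3N-3}\ell^2_n$. For $-\frac12<s\leq\frac12$ one has $\nu_n=n\pi$ and
\[S(\nu)=\frac1{2\nu}\int_0^1q\sin\Big(2\nu x-\frac Q\nu\Big)dx,\qquad T(\nu)=-\frac1{2\nu}\int_0^1q\cos\Big(2\nu x-\frac Q\nu\Big)dx.\]
The weights $e^{a|m|^b}$, $0<b\leq1$, give Gevrey and analytic classes. The endpoint $s=-1$ is treated in Proposition \ref{endpoint}.
\end{rem}

\begin{rem}
The closest earlier expansions of higher order concern eigenvalues. For $-1\leq s\leq0$, Hryniv and Mykytyuk \cite{HM} found the quadratic terms of $\sqrt{\mu_n}$, with error $O(n^{-\min(3s+3,s+2)})$. For real $q\in L^1$, Vinokurov and Sadovnichii \cite{VS} expanded eigenvalues and eigenfunctions to any order, each step gaining $1/n$. At finite gap potentials, which are smooth, related expansions to any order are obtained in \cite{KMo}.
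\end{rem}

\noindent Expanding $\kappa_{n,1}$ in powers of $1/n$ leads to formulas in terms of Fourier coefficients.

\begin{thm}\label{fourier}
Let $w$ be a weight. Uniformly on bounded subsets of $H^{s,w}_{0,\C}$,
\begin{align}
\kappa_n&=\frac1{2\pi n}\Big(\langle q,\sin2\pi nx\rangle+\frac1{w_nn^{s+\min(1,s+1)}}\ell^2_n\Big)&&\text{if }s>-1,\label{f1}\\
\kappa_n&=\frac1{2\pi n}\Big(\langle q-Q^2,\sin2\pi nx\rangle+\frac1{w_nn^{s+\min(2,s+1)}}\ell^2_n\Big)&&\text{if }s>-\tfrac12.\label{f2}
\end{align}
\end{thm}

\begin{rem}
Formula \eqref{f1} contains \eqref{kst}. For $w\equiv1$ it is the counterpart of results of Savchuk and Shkalikov, who obtained the gain $\min(1,s+1)$ for eigenvalues and norming constants, see \cite{SS1} and \cite[Theorem 1.3]{SS2}.
\end{rem}

\noindent The rates in \eqref{rem} and \eqref{f1} cannot be improved by any factor tending to zero, even for real potentials.

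\begin{thm}\label{sharp}
Let $s>-1$ and let $(\varepsilon_n)$ be a positive null sequence. For generic $q\in H^s_0$,
\begin{itemize}
\item[(i)] $\kappa_n-\sum_{k\leq K}\kappa_{n,k}\neq O\big(\varepsilon_nn^{-(K+1)(s+1)}\big)$ for every $K\geq0$;
\item[(ii)] $2\pi n\kappa_n-\langle q,\sin2\pi nx\rangle\neq O\big(\varepsilon_nn^{-s-\min(1,s+1)}\big)$.
\end{itemize}
Generic is meant in the sense of Baire. In (i) with $N=-1$ it refers to $p\in H^{s+1}_0$.
\end{thm}

\noindent Our last result concerns the periodic and antiperiodic eigenvalues $(\lambda_j)_{j\geq0}$, again in lexicographic order, and the midpoints $\tau_n=(\lambda_{2n-1}+\lambda_{2n})/2$. Let $m_n=n^2\pi^2+\sum_{2\leq2j\leq N+1}c_{2j}n^{-2j}$ be the expression of \cite[Theorem 1.2]{KST}, whose definition is recalled in Section \ref{sectau}.

\begin{thm}\label{tau}
Let $N\geq0$ be an integer. Uniformly on bounded subsets of $H^N_{0,\C}$,
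\[\tau_n=\nu_n^2+\frac1{n^{2N+1}}\ell^2_n,\qquad\text{and in particular}\qquad\tau_n=m_n+\frac1{n^{N+1}}\ell^2_n .\]
\end{thm}

\begin{rem}
In \cite[Theorem 1.3]{KST} the second formula is proved for real potentials, and locally uniformly near them. Its validity on all bounded subsets of $H^N_{0,\C}$ is left open in \cite[Remark 1.3]{KST}.
\end{rem}

\noindent Several known devices enter the proofs. For $N\geq0$, $\alpha$ is the WKB ansatz of Marchenko \cite{Ma} in the form used in \cite{KST}. The Riccati substitution for $N=-1$ is used, for instance, in \cite{HM}. The $I_k$ are the terms of a Bremmer series \cite{Br}. Reduction to a $2\times2$ system in Fourier space, with submultiplicative weights, is the method of \cite{KMi}, \cite{DM}, \cite{Po} for estimating spectral gaps. We apply this reduction after the WKB transformation and treat the Floquet exponent as a second unknown. The diagonal terms of the reduced system then cancel up to a small multiple of $\kappa_n$ itself.

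Section \ref{secspecial} relates solutions of $L(q)y=\lambda y$ to a first order periodic system. Theorems \ref{main} and \ref{fourier} are proved in Section \ref{seckappa}, Theorem \ref{sharp} in Section \ref{secsharp}, and Theorem \ref{tau} in Section \ref{sectau}. The multilinear estimates behind the gain $n^{-s-1}$ are in Appendix A.

\section{Special solutions}\label{secspecial}
In this section $s\geq-1$, and $\gamma=\min(1,1+\sigma)>\frac12$. We use the product estimate
\begin{equation}\label{prod}
\|fg\|_{c,w}\leq C\|f\|_{a,w}\|g\|_{b,w}\quad\text{if }a+b\geq0,\ c\leq\min(a,b),\ c<a+b-\tfrac12 .
\end{equation}
It is classical for $w\equiv1$. The general case follows by applying it to the distributions with coefficients $w_m|\hat f_m|$ and $w_m|\hat g_m|$. In particular $H^{\sigma+1,w}_\C$ is an algebra which acts on $H^{\sigma,w}_\C$.

\begin{lem}\label{miura}
Let $N=-1$. On any ball of $H^{s,w}_{0,\C}$ there is a bounded analytic map $q\mapsto p\in H^{\sigma,w}_\C$ with $q=p'+p^2-[p^2]$.
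\end{lem}
\begin{proof}
Let $\|q\|_{s,w}\leq B$ and $k\geq1$. Then $\|(\partial_x+2k)^{-1}q\|_{\sigma,w}\leq B$. As $\sigma\geq0$, the sequence $\langle m\rangle^\sigma w_m$ is a weight, so
\[\sup_m\,\langle m\rangle^\sigma w_m|\widehat{(v_1v_2)}_m|\leq\|v_1\|_{\sigma,w}\|v_2\|_{\sigma,w}.\]
Moreover $\sum_m|2\pi im+2k|^{-2}\leq C/k$. Hence for a large $k=k(B)$ the map $v\mapsto(\partial_x+2k)^{-1}(q-v^2)$ is a contraction of the ball $\|v\|_{\sigma,w}\leq2B$. Its fixed point is analytic in $q$, and $p=k+v$ satisfies $p'+p^2=q+k^2$. Taking means gives $k^2=[p^2]$.
\end{proof}

From now on $B$ is as in Theorem \ref{main}, and constants depend only on $s$ and $B$. Define the periodic function
\[\varphi(x,\nu)=r(x,\nu)e^{2i(\theta(x,\nu)-\zeta(\nu)x)}.\]
Since $\theta$ and $\zeta$ are odd in $\nu$, one has $\rho_\pm=\varphi_\pm e^{\pm2i\zeta(\nu)x}$.

\begin{lem}\label{phi}
There is $M\geq1$ such that the following holds for $|\nu|\geq M$.
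\begin{itemize}
\item[(i)] $\log(\delta/2i\nu)$ and $\theta-\zeta x$ lie in $H^{\sigma+1,w}_\C$, and $\zeta(\nu)=\nu+O(\nu^{-3})$.
\item[(ii)] $\varphi=\sum_{j\geq0}(2i\nu)^{-N-1-j}\varphi_j$ with $\|\varphi_j\|_{\sigma,w}\leq M^{j+1}$.
\item[(iii)] If $N\geq0$, then
\[\|\varphi_0-(-1)^Nq^{(N)}\|_{\sigma+2,w}+\|\varphi_1-(-1)^N(Q^2)^{(N+1)}\|_{\sigma+1,w}\leq M.\]
\end{itemize}
All these quantities are analytic in $\nu$ and in $q$ (in $p$ if $N=-1$).
\end{lem}
\begin{proof}
If $N=-1$, then $\delta=2i\nu$, $\varphi=r=-p$ and $\theta=\nu x$. Let $N\geq0$. By induction and \eqref{prod}, $h_k-(-1)^{k-1}q^{(k-1)}$ is bounded in $H^{s+3-k,w}_\C$ for $1\leq k\leq N+1$. Thus $h_1,\dots,h_N\in H^{\sigma+1,w}_\C$ and $h_{N+1}\in H^{\sigma,w}_\C$. The recursion gives
\begin{equation}\label{defect}
\delta r=\frac{h_{N+1}}{(2i\nu)^N}-\sum_{j,l\leq N,\ j+l>N}\frac{h_jh_l}{(2i\nu)^{j+l}} .
\end{equation}
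In the algebra $H^{\sigma+1,w}_\C$ one has $\delta/2i\nu=1+O(\nu^{-2})$. So $\nu^{N+1}r$ is a bounded analytic function of $1/\nu$ near $0$ with values in $H^{\sigma,w}_\C$. In this space
\[\delta+r_+-r_-=2i\nu+\frac{2q}{2i\nu}+O(\nu^{-3}),\]
because the left hand side is odd in $\nu$. (The term with $q$ comes from $r_\pm$ if $N=0$ and from $\delta$ if $N\geq1$.) As $[q]=0$, we get (i) and $2i(\theta-\zeta x)=2Q/2i\nu+O(\nu^{-3})$ in $H^{\sigma+1,w}_\C$. Cauchy's estimate now gives (ii), with
\[\varphi_0=h_{N+1},\qquad\varphi_1=2Qh_{N+1}-\sum_{j=1}^Nh_jh_{N+1-j}.\]
By Leibniz' rule $(Q^2)^{(N+1)}-2Qq^{(N)}$ is bounded in $H^{\sigma+1,w}_\C$, and (iii) follows.
\end{proof}

Let $n$ be large, $t\in\C$ and $|\xi|,|\eta|<1$. Define $\nu$, $f$ and $g$ by
\begin{equation}\label{fg}
\zeta(\nu)=n\pi+\frac{\eta-\xi}{2i},\qquad f=t\varphi_-e_{-n},\qquad g=t\varphi_+e_n,
\end{equation}
and consider on $\mathbb{T}$ the system
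\begin{equation}\label{sys}
U'+\xi U=fV,\qquad V'+\eta V=gU .
\end{equation}
In terms of $u=e^{\xi x}U$ and $v=e^{\eta x}V$ it reads
\begin{equation}\label{uv}
u'=t\rho_-v,\qquad v'=t\rho_+u .
\end{equation}

\begin{lem}\label{special}
Let $(U,V)\neq(0,0)$ be a solution of \eqref{sys} in $H^\gamma_\C\times H^\gamma_\C$ with $t=1$. Then
\[y=(\delta/2i\nu)^{-1/2}\big(e^{i\theta}u-e^{-i\theta}v\big)\]
is a nontrivial solution of $L(q)y=\lambda(\nu)y$, and $y(x+1)=(-1)^ne^{(\xi+\eta)/2}y(x)$. If $U(0)=V(0)$, then $y(0)=0$.
\end{lem}
\begin{proof}
By definition $\pm\delta r_\pm=q-\lambda-\alpha_\pm'-\alpha_\pm^2$. Subtracting these two identities gives $r_++r_-=-\delta'/\delta-\alpha_+-\alpha_-$. Hence
\begin{equation}\label{trace}
\alpha_\pm+r_\pm=\pm i\theta'-\frac{\delta'}{2\delta}.
\end{equation}
Write $y=y^++y^-$, where $y^+$ is the summand containing $u$. By \eqref{uv} and \eqref{trace},
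\[(y^\pm)'=(\alpha_\pm+r_\pm)y^\pm-r_\mp y^\mp .\]
Therefore $y'=\alpha_+y^++\alpha_-y^-$ and
\[y''=(\alpha_+'+\alpha_+^2+\delta r_+)y^++(\alpha_-'+\alpha_-^2-\delta r_-)y^-=(q-\lambda)y .\]
Leibniz' rule applies here by density and \eqref{prod}. Indeed, for $N\geq0$ all differentiated factors are in $H^\gamma_{loc}$, and for $N=-1$ one has $\alpha_\pm\in L^2$ and $y^\pm\in H^1_{loc}$. As $y'-\alpha_\mp y=\pm\delta y^\pm$, the solution $y$ is nontrivial. The remaining claims follow from $\theta(0,\nu)=0$, $\theta(x+1,\nu)=\theta(x,\nu)+\zeta(\nu)$ and \eqref{fg}.
\end{proof}

\section{Asymptotics of the $\kappa_n$}\label{seckappa}
We first reduce \eqref{sys} to two scalar equations.

\begin{lem}\label{red}
There are constants $n_0,C_1$ and a nonnegative sequence $(d_n)$, depending on $q$, with $\sum d_n^2\leq1$ and the following property. Let $n\geq n_0$, $|\xi|,|\eta|<1$ and
\[\epsilon:=C_1|t|n^{-s-1}<\tfrac12 .\]
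Then there are $U_j,V_j\in H^\gamma_\C$ and $a_{ij}\in\C$, $i,j\in\{1,2\}$, such that:
\begin{itemize}
\item[(i)] The pair $(U,V)=\omega_1(U_1,V_1)+\omega_2(U_2,V_2)$ has means $(\omega_1,\omega_2)$. It solves \eqref{sys} if
\[\xi\omega_1=a_{11}\omega_1+a_{12}\omega_2,\qquad\eta\omega_2=a_{21}\omega_1+a_{22}\omega_2 .\]
\item[(ii)] The $a_{ij}$ and $U_1(0)-1$, $V_1(0)$, $U_2(0)$, $V_2(0)-1$ are analytic in $(t,\xi,\eta)$ and bounded by $2\epsilon$.
\item[(iii)] $|a_{12}|,|a_{21}|\leq2\epsilon d_n/w_n$. If $\sigma\leq0$, then also $|a_{11}|,|a_{22}|\leq2\epsilon^2d_n$.
\item[(iv)] $a_{11}+a_{22}=0$ whenever $\xi+\eta=0$.
\end{itemize}
\end{lem}
\begin{proof}
Let $G_\xi e_m=(2\pi im+\xi)^{-1}e_m$ for $m\neq0$ and $G_\xi1=0$, so that $(\partial_x+\xi)G_\xi F=F-[F]$. Regard $f$ and $g$ as multiplication operators and put
\[U_1=\sum_{l\geq0}(G_\xi fG_\eta g)^l1,\quad V_1=G_\eta gU_1,\qquad V_2=\sum_{l\geq0}(G_\eta gG_\xi f)^l1,\quad U_2=G_\xi fV_2,\]
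and $a_{1j}=[fV_j]$, $a_{2j}=[gU_j]$. Granting convergence, we have $U=\omega_1+G_\xi fV$ and $V=\omega_2+G_\eta gU$, which gives (i).

To estimate the series, define $A$ by
\[\hat A_m=\frac{w_m}{4M}\sum_{j\geq0}(2M)^{-j}\big(|\widehat{(\varphi_j)}_m|+|\widehat{(\varphi_j)}_{-m}|\big).\]
By Lemma \ref{phi}, $\|A\|_\sigma\leq1$. For $n_0$ large one has $|\nu|\geq\max(n,M)$, so
\begin{equation}\label{major}
|\widehat{(t\varphi_\pm)}_m|\leq\vartheta\hat A_m/w_m,\qquad\vartheta:=4M|t|n^{-N-1}.
\end{equation}
Let $P_k$, $C_0$ and $d_n$ be as in Lemma \ref{multi}. Put $C_1=4MC_0$, so that $\epsilon=\vartheta C_0n^{-\sigma}$.

Note that $|2\pi im+\xi|\geq\langle m\rangle$ for $m\neq0$. Consider a term of $U_j$ or $V_j$ with $k\geq1$ factors $f,g$. Its Fourier coefficients are majorized by those of $\vartheta^kP_k(x)$ if the innermost factor is $f$, and by those of $\vartheta^kP_k(-x)$ if it is $g$. Likewise, a term of $a_{ij}$ with $k$ factors is bounded by $\vartheta^k[P_k]$. Lemma \ref{multi}(i) gives uniform convergence, and (ii). For $\sigma\leq0$ it also gives convergence in $H^\gamma_\C$. For $\sigma>0$ the functions $U_j,V_j$ are bounded and $f,g\in L^2$, whence $U_j,V_j\in H^1_\C$.

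In $a_{12}$ and $a_{21}$ the number $k$ is odd, and the frequencies $m_1,\dots,m_k$ of the factors $\varphi_\pm$ add up to $\pm n$. Thus $w_{m_1}\cdots w_{m_k}\geq w_n$, and by \eqref{major} the term is bounded by $\vartheta^k[P_k]/w_n$. In $a_{11}$ and $a_{22}$ the number $k$ is even and at least $2$. So (iii) follows from Lemma \ref{multi}(ii).

Finally, the transpose of $G_\xi$ with respect to the bilinear form $[F_1F_2]$ is $-G_{-\xi}$. If $\eta=-\xi$, transposition therefore gives
\[[fG_\eta g(G_\xi fG_\eta g)^l1]=-[gG_\xi f(G_\eta gG_\xi f)^l1],\]
since an odd number of operators $G$ occurs. Summing over $l$ proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\epsilon\leq\epsilon_0$, where $\epsilon_0\leq\frac18$ is a small absolute constant. In Lemma \ref{red} take $\omega_1=1$ and
\[\omega_2=\omega:=\frac{U_1(0)-V_1(0)}{V_2(0)-U_2(0)}=1+O(\epsilon).\]
Then $U(0)=V(0)\neq0$, and $(U,V)$ solves \eqref{sys} provided that
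\begin{equation}\label{fix}
\xi=a_{11}+\omega a_{12},\qquad\eta=a_{22}+\omega^{-1}a_{21}.
\end{equation}
The right hand sides are analytic and $O(\epsilon)$ for $|\xi|,|\eta|<1$. By Cauchy's estimate they define a contraction of the bidisc $|\xi|,|\eta|\leq\frac12$. Its fixed point $(\xi(t),\eta(t))$ vanishes at $t=0$ and is analytic for
\[|t|\leq t_n:=\epsilon_0n^{s+1}/C_1 .\]
Put $\kappa(t)=(\xi(t)+\eta(t))/2$, and let $\nu(t)$ be given by \eqref{fg}.

For fixed $t$ and $|z|\leq\frac12$, evaluate $a_{11}+a_{22}$ at $(\xi,\eta)=(\kappa-iz,\kappa+iz)$. As a function of $\kappa$ it is analytic in $|\kappa|<\frac12$ and bounded by $4\epsilon$. It vanishes at $\kappa=0$ by Lemma \ref{red}(iv). By the Schwarz lemma it is bounded by $8\epsilon|\kappa|\leq|\kappa|$. Adding the equations \eqref{fix} and using Lemma \ref{red}(iii), we obtain
\[|\kappa(t)|\leq2|a_{12}|+2|a_{21}|\leq d_n/w_n\qquad(|t|\leq t_n).\]
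Hence the $k$'th Taylor coefficient of $\kappa(t)$ is at most $t_n^{-k}d_n/w_n$ in modulus.

Increase $n_0$ so that $t_n\geq2$. By Lemma \ref{special}, $\lambda(\nu(1))$ is a Dirichlet eigenvalue whose eigenfunction has the multiplier $(-1)^ne^{\kappa(1)}$. The square root of this eigenvalue is $n\pi+o(1)$, uniformly in $q$. By \eqref{loc} it is $\mu_n$ if $n_0$ is large enough. Therefore $\kappa(1)=\kappa_n$.

It remains to identify the Taylor coefficients. Normalize the solution of \eqref{uv} so that $u(0)=v(0)=1$. For small $|t|$ the integral form of \eqref{uv} is a contraction in $H^\gamma[0,1]^2$. Its Neumann series gives
\[v(1)=1+\sum_{k\geq1}t^kI_k(\nu),\qquad u(1)=1+\sum_{k\geq1}t^kI_k(-\nu).\]
On the other hand $v(1)=e^\eta$ and $u(1)=e^\xi$. So $(\kappa(t),\nu(t))$ solves \eqref{impl}, and the coefficients of $\kappa(t)$ are the $\kappa_{n,k}$.

To verify \eqref{first}, take logarithms in \eqref{impl} and use $I_2(\nu)+I_2(-\nu)=I_1(\nu)I_1(-\nu)$. This gives
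\[\kappa=tS(\nu)+t^2T(\nu)^2+O(t^3),\qquad\zeta(\nu)-n\pi=tT(\nu)+O(t^2).\]
Now substitute $\nu=\nu_n+tT(\nu_n)/\zeta'(\nu_n)+O(t^2)$ in the first equation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fourier}]
By Theorem \ref{main}, $\kappa_n=S(\nu_n)+w_n^{-1}n^{-2s-2}\ell^2_n$. If $N=-1$, then
\begin{equation}\label{Sp}
S(\nu_n)=-\langle p,\cos2\pi nx\rangle=\frac1{2\pi n}\langle q-p^2,\sin2\pi nx\rangle,
\end{equation}
and $p^2$ is bounded in $H^{2s+1,w}_\C$ by \eqref{prod}. This proves \eqref{f1} for $s\leq-\frac12$.

Let $N\geq0$. Since $\zeta(\nu_n)=n\pi$,
\[I_1(\pm\nu_n)=\sum_{j\geq0}(\pm2i\nu_n)^{-N-1-j}[\varphi_je_{\pm n}].\]
By Lemma \ref{phi}(ii) the terms with $j\geq2$ contribute $w_n^{-1}n^{-s-3}\ell^2_n$. In the other two terms replace $\nu_n=n\pi+O(n^{-3})$ by $n\pi$, and $\varphi_0,\varphi_1$ by their leading parts from Lemma \ref{phi}(iii). The resulting errors are of the same type. Integration by parts yields
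\[I_1(\pm\nu_n)=\pm\frac1{2\pi in}[(q-Q^2)e_{\pm n}]+\frac1{w_nn^{s+3}}\ell^2_n .\]
This proves \eqref{f2}. As $Q^2$ is bounded in $H^{s+1,w}_\C$, \eqref{f1} follows.
\end{proof}

For integer $s$ the remainders have better summability, and in this form the expansion extends to $s=-1$.

\begin{prop}\label{endpoint}
Let $s\geq-1$ be an integer and $q\in H^s_{0,\C}$. Then $\kappa_n=\sum_k\kappa_{n,k}$ for large $n$. For $K\geq1$ the sequence $n^{(K+1)(s+1)}(\kappa_n-\sum_{k\leq K}\kappa_{n,k})$ is in $\ell^a$ for every $a>2/(K+1)$. In particular, if $q\in H^{-1}_{0,\C}$, then $\kappa_n-\frac1{2\pi n}\langle q,\sin2\pi nx\rangle$ is in $\ell^a$ for every $a>1$.
\end{prop}
\begin{proof}
Here $\sigma=0$. Fix $0<\beta<\frac12$ and put $b_n=\|Ae_n\|_{-\beta}$. By Young's inequality $(b_n)\in\ell^a$ for $a>1/\beta$. By \eqref{prod} and induction, $\|P_k\|_{1-\beta}\leq(Cb_n)^k$. So Lemma \ref{red}(i),(ii) and the construction of $\kappa(t)$ remain valid with $\epsilon=C|t|n^{-s-1}b_n$. Since $b_n\to0$ and $\sqrt{\mu_n}-n\pi\to0$, again $\kappa(1)=\kappa_n$ for large $n$. The bound $|\kappa(t)|\leq\frac12$ gives $|\kappa_{n,k}|\leq(Cn^{-s-1}b_n)^k$. Now take $\beta$ close to $\frac12$. The last claim follows from \eqref{Sp}, as $p^2\in L^1$.
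\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{secsharp}
The following lemma reduces the theorem to computations at the zero potential.

\begin{lem}\label{baire}
Let $E$ be a real Hilbert space and $(F_n)$ a sequence of functions. Assume that for every $L$ the $F_n$ with $n\geq n(L)$ are analytic and uniformly bounded on the ball of radius $L$ in $E\otimes\C$. Let $F^{(k)}_n$ be the homogeneous part of degree $k$ of $F_n$ at $0$. Suppose that $F_n^{(k)}(x_n)\not\to0$ for some $k$ and some bounded sequence $(x_n)$ in $E$. Then for any positive null sequence $(\varepsilon_n)$, the set of $x\in E$ with $F_n(x)=O(\varepsilon_n)$ is meagre.
\end{lem}
\begin{proof}
The set is covered by the closed sets
\[\{x\in E:\ \|x\|\leq L,\ |F_n(x)|\leq j\varepsilon_n\ \ \forall n\geq n(L+1)\},\qquad L,j\in\mathbb{N}.\]
Suppose one of them has an interior point $x_*$. For large $n$ the functions $F_n((1-z_1)x_*+z_2x_n)$ are analytic and uniformly bounded for $|z_1|,|z_2|<2$. They tend to zero for small real $z_1,z_2$. By Montel's theorem and the identity theorem they tend to zero locally uniformly. Setting $z_1=1$ and applying Cauchy's formula in $z_2$ gives $F^{(k)}_n(x_n)\to0$, a contradiction.
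\end{proof}

For the functions $F_n$ used below, the assumptions of analyticity and boundedness follow from Lemmas \ref{miura} and \ref{phi} and Theorems \ref{main} and \ref{fourier}.

\begin{proof}[Proof of Theorem \ref{sharp} (i)]
It suffices to treat one value of $k=K+1$. As variable we use $\psi\in H^\sigma_0$, where $\psi=(-1)^Nq^{(N)}$ if $N\geq0$ and $\psi=-p$ if $N=-1$. Let
\[F_n=n^{k(s+1)}\sum_{l\geq k}\kappa_{n,l}.\]
For given $\zeta$, the coefficient $\kappa_{n,l}$ is homogeneous of degree $l$ in $\rho$. At $\psi=0$ one has $\zeta(\nu)=\nu$ and $\rho=0$, and by \eqref{defect} the linear part of $\rho$ is $(2i\nu)^{-N-1}\psi e^{2i\nu x}$. This formula is also correct for $N=-1$. Hence $F_n^{(k)}(\psi)$ is the $k$'th coefficient obtained from \eqref{impl} when $\zeta(\nu)=\nu$ and $\rho$ is replaced by
\[\tilde\rho(x,\nu)=n^{s+1}(2i\nu)^{-N-1}\psi(x)e^{2i\nu x}.\]

Let $\chi=\chi_0+\chi_1e_1$ with $\chi_0,\chi_1\in\C$. For $n\geq2$ take
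\[\psi_n=2n^{-\sigma}\operatorname{Re}\big((2\pi i)^{N+1}\chi e_{-n}\big),\]
a bounded sequence in $H^\sigma_0$. For $\nu=n\pi+z$ and $n\to\infty$,
\[\tilde\rho(\cdot,\nu)\to\chi e^{2izx},\qquad\tilde\rho(\cdot,-\nu)\to\bar\chi e^{-2izx}\]
weakly in $L^2[0,1]$, with bounds locally uniform in $z\in\C$. The tensor products of these functions converge weakly as well. So the iterated integrals converge, together with their $z$-derivatives. Thus $F_n^{(k)}(\psi_n)$ tends to the $k$'th coefficient $\mathcal K_k$ of $\kappa$ in the equations \eqref{impl} formed with the two limits.

The coefficient $\mathcal K_k$ is a polynomial in $\chi_0,\chi_1,\bar\chi_0,\bar\chi_1$. To find its monomials without conjugate variables, replace $\bar\chi$ by $0$. The equations become
\[e^{\kappa-iz}=1,\qquad e^{\kappa+iz}=1+t\int_0^1\chi e^{2izx}dx .\]
So $iz=\kappa$. Evaluating the integral and dividing by $(e^{2\kappa}-1)/2\kappa$, we get
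\[2\kappa=t\chi_0+t\chi_1\frac{\kappa}{\kappa+\pi i}.\]
To first order in $\chi_0$ this gives $2\kappa=t\chi_0(1-t\chi_1/2\pi i)^{-1}$. Therefore $\chi_0\chi_1^{k-1}$ occurs in $\mathcal K_k$ with the coefficient $\frac12(2\pi i)^{1-k}$. Hence $\mathcal K_k\neq0$ for some $\chi$, and Lemma \ref{baire} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp} (ii)]
Let
\[F_n(q)=n^{s+1+\min(1,s+1)}\Big(\kappa_n-\frac1{2\pi n}\langle q,\sin2\pi nx\rangle\Big).\]
On trigonometric polynomials, the quadratic part $\kappa_n^{(2)}$ of $\kappa_n$ at $q=0$ can be computed from Theorem \ref{main} with $s=0$. Inserting the formulas of Remark 1.1 in \eqref{first} gives
\begin{equation}\label{quad}
\kappa_n^{(2)}=-\frac{\langle Q^2,\sin2\pi nx\rangle}{2\pi n}-\frac{\langle q,\cos2\pi nx\rangle}{2\pi^2n^2}\Big\langle q,\big(x-\tfrac12\big)\cos2\pi nx-\frac{\sin2\pi nx}{2\pi n}\Big\rangle .
\end{equation}
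If $s\geq0$, take $q_n=\sin2\pi x+n^{-s}\cos2\pi(n+1)x$. The second term in \eqref{quad} vanishes, and the first equals $n^{-s}/(16\pi^3n(n+1))$.

If $s<0$, take $q_n=n^{-s}(\cos2\pi nx+\sin2\pi(n+1)x)$. The first term is $O(n^{-2s-3})$, and the second is $n^{-2s-2}/16\pi^3+O(n^{-2s-3})$.

In both cases $(q_n)$ is bounded in $H^s_0$ and $F_n^{(2)}(q_n)\to1/16\pi^3$. Apply Lemma \ref{baire}.
\end{proof}

\begin{rem}
Weights grow at most exponentially, and this restriction is necessary. Suppose that \eqref{f1} with $s=0$ holds uniformly on bounded sets for some even sequence $w\geq1$ which is nondecreasing in $|m|$. Apply Cauchy's estimate and \eqref{quad} to $q=e_n/w_n$ at the index $2n$. This gives $w_{2n}\leq Cnw_n^2$ for large $n$. Then $v_n=2Cnw_n$ satisfies $v_{2n}\leq v_n^2$, so $\log w_n=O(n)$.
\end{rem}

\section{Asymptotics of $\tau_n$}\label{sectau}
\begin{proof}[Proof of Theorem \ref{tau}]
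Use Lemma \ref{red} with $s=N$, $w\equiv1$ and $t=1$, and put $\beta_n=d_nn^{-2N-2}$. Fix $z$ with $|z|=\frac14$. For $|\xi|\leq\frac14$ let $\eta=\xi+2iz$, so that $\frac14\leq|\eta|\leq\frac34$. By Lemma \ref{red}(iii),
\[(\xi-a_{11})(\eta-a_{22})-a_{12}a_{21}=\xi\eta+O(\beta_n).\]
By Rouch\'e's theorem this determinant has a zero $\xi=O(\beta_n)$ for large $n$. Lemmas \ref{red}(i) and \ref{special} then provide a solution with multiplier $(-1)^ne^{\xi+iz}$ at the spectral parameter $\Lambda(z)=\zeta^{-1}(n\pi+z)^2$. The Floquet matrix has determinant one, so its trace $\Delta$ satisfies $(-1)^n\Delta(\Lambda(z))=2\cosh(\xi+iz)$. Consequently
\[D(z):=\frac{(-1)^n\Delta(\Lambda(z))-2}{2\cos z-2}=1+O(\beta_n)\qquad(|z|=\tfrac14).\]
Thus the numerator has exactly two zeros in $|z|<\frac14$. The $\lambda_j$ are the zeros of $\Delta^2-4$, and $\lambda_{2n-1},\lambda_{2n}=n^2\pi^2+O(1)$ uniformly on bounded subsets of $H^0_{0,\C}$ (see \cite[Theorem 1.2]{KST}). So $\Lambda$ maps the two zeros to $\lambda_{2n-1}$ and $\lambda_{2n}$. By the argument principle and an integration by parts,
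\[2\tau_n-2\nu_n^2=-\frac1{2\pi i}\oint_{|z|=1/4}\Lambda'(z)\log D(z)\,dz=O(n\beta_n).\]
This is the first formula.

Let $a_k=[h_k]$ for $k\leq N+1$ and $a_{N+2}=-\sum_{j=1}^N[h_jh_{N+1-j}]$. In \cite[Section 4]{KST}, $m_n$ is obtained by solving
\[i\nu+\sum_{k=1}^{N+2}\frac{a_k}{(2i\nu)^k}=in\pi\]
for $\nu$ near $n\pi$, expanding $\nu^2$ in powers of $1/n$, and dropping the terms $O(n^{-N-2})$. By \eqref{defect} the left hand side is $[\alpha+r]+O(\nu^{-N-3})$. Since $[\delta'/\delta]=0$, \eqref{trace} gives $[\alpha+r]=i\zeta(\nu)$. Hence $\nu_n^2=m_n+O(n^{-N-2})$, and the second formula follows.
\end{proof}

\section{Appendix A: Multilinear estimates}
Let $-\frac12<\sigma\leq\frac12$, and let $A$ satisfy $\hat A_m=\hat A_{-m}\geq0$ and $\|A\|_\sigma\leq1$. Let $Je_m=\langle m\rangle^{-1}e_m$. For $n\geq1$ define
\[P_0=1,\qquad P_k=J\big(Ae_{(-1)^kn}P_{k-1}\big).\]
These functions have nonnegative Fourier coefficients. In this appendix constants depend only on $\sigma$.

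\begin{lem}\label{multi}
There are a constant $C_0$ and a sequence $(d_n)$, depending on $A$, with $\sum d_n^2\leq1$, such that for all $n,k\geq1$:
\begin{itemize}
\item[(i)] $\sum_m\widehat{(P_k)}_m\leq(C_0n^{-\sigma})^k$. If $\sigma\leq0$, the same bound holds for $\|P_k\|_{1+\sigma}$.
\item[(ii)] $[P_k]\leq d_n(C_0n^{-\sigma})^k$ if $k$ is odd or $\sigma\leq0$.
\end{itemize}
\end{lem}
\begin{proof}
\emph{The case $\sigma\leq0$.} Let $\gamma=1+\sigma>\frac12$. From $\langle m\pm n\rangle^\sigma\leq\langle m\rangle^\sigma\langle n\rangle^{-\sigma}$ and \eqref{prod} we get
\[\|P_k\|_\gamma\leq C\|Ae_{\pm n}\|_\sigma\|P_{k-1}\|_\gamma\leq Cn^{-\sigma}\|P_{k-1}\|_\gamma .\]
This proves (i). Next, $[P_k]\leq\|Ae_{-n}\|_{-\gamma}\|P_{k-1}\|_\gamma$, and
\[\sum_{n\geq1}n^{2\sigma}\|Ae_{-n}\|_{-\gamma}^2=\sum_m\hat A_m^2\sum_{n\geq1}\frac{n^{2\sigma}}{\langle m-n\rangle^{2\gamma}}\leq C\sum_m\hat A_m^2\langle m\rangle^{2\sigma}\leq C.\]
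Here the inner sum is estimated separately for $n\geq|m|/2$ and $n<|m|/2$. This proves (ii), with $d_n$ a constant multiple of $n^\sigma\|Ae_{-n}\|_{-\gamma}$.

\emph{The case $0<\sigma\leq\frac12$.} We claim that $P_k=X_k+e_{(-1)^kn}Y_k$, where $Y_k$ is a trigonometric polynomial of degree at most $n/2$ and
\begin{equation}\label{dec}
\|X_k\|_1+n^{1-\sigma}\|Y_k\|_\sigma\leq(C_2n^{-\sigma})^k .
\end{equation}
For any trigonometric polynomial $Y$ of degree at most $n/2$, \eqref{prod} gives
\begin{equation}\label{bern}
\|FY\|_0\leq C\|F\|_\sigma\|Y\|_{1-\sigma}\leq Cn^{1-2\sigma}\|F\|_\sigma\|Y\|_\sigma .
\end{equation}
Start with $X_0=1$, $Y_0=0$. For the induction step put $e=e_{(-1)^kn}$. Split $AX_{k-1}=Z_1+Z_2$ into the parts with frequencies $|m|\leq n/2$ and $|m|>n/2$, and set
\[Y_k=\bar eJ(eZ_1),\qquad X_k=J(eZ_2+AY_{k-1}).\]
Since $\|AX_{k-1}\|_\sigma\leq C\|X_{k-1}\|_1$, we have $\|Y_k\|_\sigma\leq Cn^{-1}\|X_{k-1}\|_1$. By \eqref{bern},
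\[\|X_k\|_1\leq\|Z_2\|_0+\|AY_{k-1}\|_0\leq Cn^{-\sigma}\big(\|X_{k-1}\|_1+n^{1-\sigma}\|Y_{k-1}\|_\sigma\big).\]
This proves \eqref{dec}. The Fourier coefficients of $P_k$ have sum at most $C(\|X_k\|_1+n^{1/2}\|Y_k\|_0)$, and $\frac12\leq1-\sigma$. So (i) follows.

Now let $k$ be odd. Then $[P_k]$ is a sum of nonnegative terms, indexed by the frequencies $m_1,\dots,m_k$ of the factors $A$, and $m_1+\dots+m_k=n$. In each term some $|m_l|$ is at least $n/k$. Let $A^>=\sum_{|m|\geq n/k}\hat A_me_m$. Replace the $l$'th factor $A$ by $A^>$ and transpose the operators applied after it. As $J$ is symmetric and $k$ is odd, this gives
\[[P_k]\leq\sum_{l=1}^k\big[A^>e_{(-1)^ln}P_{l-1}P_{k-l}\big].\]
Fix $l$, and put $e=e_{(-1)^ln}$ and $R=(C_2n^{-\sigma})^{k-1}$. The numbers $l-1$ and $k-l$ have the same parity, so the decompositions \eqref{dec} read $P_{l-1}=X+\bar eY$ and $P_{k-l}=\tilde X+\bar e\tilde Y$. Let
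\[b_n^2=\sum_m\langle m\rangle^{2\sigma}\hat A_m^2\langle m-n\rangle^{-2},\]
so that $\sum b_n^2\leq C$. The $l$'th summand splits into three parts. By \eqref{prod}, \eqref{dec} and \eqref{bern} they satisfy
\begin{align*}
|[A^>eX\tilde X]|&\leq\|A^>e\|_{-1}\|X\tilde X\|_1\leq C(k/n)^\sigma b_nR,\\
|[A^>(X\tilde Y+\tilde XY)]|&\leq\|A^>\|_{-\sigma}\|X\tilde Y+\tilde XY\|_\sigma\leq C(k/n)^{2\sigma}n^{\sigma-1}R,\\
|[A^>\bar eY\tilde Y]|&\leq\|A^>\|_0\|Y\tilde Y\|_0\leq C(k/n)^\sigma n^{-1}R .
\end{align*}
Hence $[P_k]\leq Ck^2n^{-\sigma}(b_n+n^{-1})R$. This is (ii), with $d_n$ a constant multiple of $b_n+n^{-1}$ and $C_0$ sufficiently large.
\end{proof}

\end{document}
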